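# Langevin dynamics from the quantum Gibbs state: sharp error bounds, uniform in the heat bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoel and Szepessy approximate canonical quantum observables of a molecule in a lattice heat bath by Langevin dynamics, with error $O(m\log m^{-1}+(mM)^{-1})$. Here $m$ is the bath-to-system mass ratio and $M$ is the nucleus-to-electron mass ratio. For smooth data we prove the bound $O(m+M^{-1})$ and show that both terms are sharp. A Langevin equation with an explicitly renormalised mass has error $O(m^{3/2}+M^{-1})$ at each positive time. The results hold for the true quantum Gibbs state and for several electronic levels, and they need no frequency cutoff. The main step is a semiclassical estimate that depends on the bath only through the value at zero of its memory kernel.

## 1. Introduction

### 1.1 The model

Let $h=M^{-1/2}\le1$ and $T=1/\beta>0$. Write $q=(X,y)\in\mathbb R^{N+n}$ for the system coordinates and the mass-weighted bath coordinates, and let $p=-ih\nabla_q$. The subscripts $X$ and $XX$ denote the system part of a vector and of a matrix. Put $P=p_X$.

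A *harmonic bath* is a positive definite $n\times n$ matrix $\Omega$ together with an $n\times N$ matrix $\Lambda$. The Hamiltonian on $L^2(\mathbb R^{N+n};\mathbb C^d)$ is
$$H=H_f+V(X),\qquad H_f=\tfrac12|p|^2+\tfrac12|\Omega(y-\Lambda X)|^2=:\tfrac12|p|^2+\tfrac12|\omega q|^2,$$
where $\omega\ge0$ is symmetric. The memory kernel and its second primitive are
$$K(t)=\Lambda^T\Omega^2\cos(t\Omega)\Lambda,\qquad \Theta(t)=\int_0^t(t-s)K(s)\,ds .$$
Note that $K(0)=(\omega^2)_{XX}$.

Let $C_b^\infty$ denote the functions that are bounded together with all their derivatives. We make two assumptions.

**(V)** $V=\Psi\operatorname{diag}(\lambda_1,\dots,\lambda_d)\Psi^T$ with $\Psi(X)$ real orthogonal. The functions $\Psi$, $D^2\lambda_j$ and $(\lambda_j-\lambda_l)^{-1}$, $j\ne l$, are in $C_b^\infty$. Also $\lambda_j\ge|X|^{c_0}-C_0$ for some $c_0\in(0,1]$.

**(O)** The real observables $a_j(X,P)$, $b_j(X,P)$ are Fourier transforms of complex measures with all absolute moments finite. Either all $a_j$ or all $b_j$ vanish for large $|X|$.

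Let $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$, $A=\operatorname{diag}(a_j^w)$ and $B=\operatorname{diag}(b_j^w)$, where $a^w$ is the Weyl quantisation. We study the symmetrised correlation
$$\mathcal C(t)=\operatorname{Re}\operatorname{Tr}\big(\rho\,e^{itH/h}\,\Psi A\Psi^T e^{-itH/h}\,\Psi B\Psi^T\big).$$

Let $\pi_j$ be the probabilities proportional to $\int e^{-\beta\lambda_j}dX$. For symmetric matrices $\gamma\ge0$ and $|\nu|\le\frac12$, consider the Langevin equation
$$dX=P\,dt,\qquad (1+\nu)\,dP=-\nabla\lambda_j(X)\,dt-\gamma P\,dt+\sqrt{2T\gamma}\,dW,\tag{1}$$
started from its invariant density $\propto e^{-\beta(\lambda_j+P\cdot(1+\nu)P/2)}$. With $\mathbb E_j$ the corresponding expectation, set
$$\mathcal L_{\gamma,\nu}(t)=\sum_j\pi_j\,\mathbb E_j\big[a_j^\nu(X_t,P_t)\,b_j^\nu(X_0,P_0)\big],\qquad a^\nu=a+\tfrac T2\,\nu:D_P^2a .$$
The case $\nu=0$ is ordinary Langevin dynamics with the original observables.

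**The lattice bath of [1].** On a periodic cube of $n$ sites in $\mathbb Z^3$, centred at $0$, let $\bar V''=-c^2\Delta_{\rm per}+\sigma_n^2$, where $\sigma_n\to0$ and $n\sigma_n^2\to\infty$. The $n\times N$ force matrix $F^{(n)}$ has rows $F_j^{(n)}\to F_j\in\mathbb R^N$, with
$$\sup_n\sum_j(1+|j|^2)|F^{(n)}_j|<\infty.$$
For $\alpha,\varepsilon\in(0,1]$ put
$$\Omega^2=\varepsilon^{-2}\bar V'',\qquad \Lambda=(\alpha\varepsilon)^{1/2}(\bar V'')^{-1}F^{(n)}.$$
The *light bath* of [1] is $\alpha=\varepsilon=m^{1/2}$. The *stiff bath* is $\varepsilon=\chi^{1/2}$, $\alpha=\chi^{2\delta-1/2}$.

Let $\varpi(\theta)=2c\,(\sum_i\sin^2(\theta_i/2))^{1/2}$ and $\Xi(\theta)=\sum_{j,j'}F_jF_{j'}^T\cos((j-j')\cdot\theta)$. Define the spectral density $J$ by
$$K_\infty(\tau):=\int_{[-\pi,\pi]^3}\cos(\tau\varpi)\frac{\Xi}{\varpi^2}\frac{d\theta}{(2\pi)^3}=\int_0^\infty\cos(\tau x)J(x)\,dx .$$
The friction matrix of [1] and our mass correction are
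$$\kappa=\frac{(\sum_jF_j)(\sum_jF_j)^T}{4\pi c^3},\qquad \mu=\int_0^\infty\frac{J(x)-J(0)}{x^2}\,dx .$$
The integral converges by Section 6.

### 1.2 Previous results

The bath model goes back to Ford, Kac and Mazur and to Zwanzig [2]. To my knowledge, the best bound for the present problem is that of Hoel and Szepessy [1, Theorem 5.2], shown in the table below. It has three further limitations.

- It replaces $e^{-\beta H}$ by the Weyl quantisation of the classical Gibbs density. The authors state that they do not know whether the difference is small for many particles.
- Its semiclassical step, taken from [3], is for a fixed number of particles, whereas its Langevin step needs $n\to\infty$.
- It assumes that the coupling vanishes at frequencies above $c$. This excludes every nonzero finitely supported $F$.

In fixed dimension, $O(M^{-1})$ approximations with separated electronic levels are proved in [3] and by Stiepan and Teufel [4]. The later paper [5] treats the true Gibbs state by mean-field dynamics, also in fixed dimension. Castella, Erdős, Frommlet and Markowich [6] derive Fokker–Planck limits from a quantum bath when $V$ is harmonic. For classical equations with short memory, an effective mass was derived formally by Wiśniewski, Łuczka and Spiechowicz [7].

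### 1.3 Results

Fix $t_*\ge1$ and assume (V) and (O).

**Theorem 1 (lattice bath).** There is a constant $C$, independent of $M,\alpha,\varepsilon$, with the following properties.

(i) For ordinary Langevin dynamics,
$$\limsup_{n\to\infty}\sup_{0\le t\le t_*}|\mathcal C(t)-\mathcal L_{\alpha\kappa,0}(t)|\le C\Big(\alpha\varepsilon+\frac{1+\alpha/\varepsilon}{M}\Big).$$

(ii) If $\alpha\varepsilon|\mu|\le\frac12$ and $0\le t\le t_*$, then
$$\limsup_{n\to\infty}|\mathcal C(t)-\mathcal L_{\alpha\kappa,\,\alpha\varepsilon\mu}(t)|\le C\Big(\frac{\alpha\varepsilon^2}{t+\varepsilon}+\frac{1+\alpha/\varepsilon}{M}\Big).$$

(iii) Bound (i) is sharp in an example with $\kappa\neq0$. For one pair of observables and some $c'>0$, its left side is at least $c'(1+\alpha/\varepsilon)/M$ whenever $\varepsilon^2M\ge1$. For another pair, in the light bath with $m$ small, it is at least $c'm-C/M$.

| | Light bath | Stiff bath |
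|---|---|---|
| [1] | $m\log m^{-1}+(mM)^{-1}$ | $\chi^{2\delta}\log\chi^{-1}+M^{-1}$, for $\delta>\frac14$ |
| (i) | $m+M^{-1}$ | $\chi^{2\delta}+(1+\chi^{2\delta-1})M^{-1}$, for $\delta\ge\frac14$ |
| (ii), fixed $t>0$ | $m^{3/2}+M^{-1}$ | $\chi^{2\delta+1/2}+(1+\chi^{2\delta-1})M^{-1}$, for $\delta\ge\frac14$ |

The light bath need not be close to classical, since $mM$ is arbitrary. The endpoint $\delta=\frac14$ gives friction of order one, whereas the friction tends to zero in every regime of [1]. For $\delta<\frac12$ our quantum term is larger than the one stated in [1]. By (iii), this is unavoidable for the true Gibbs state.

Theorem 1 follows from two estimates for arbitrary finite baths. Let $\mathcal C^{\rm cl}(t)$ be the $\pi_j$-average of the correlations $\mathbb E[a_j(X_t,P_t)b_j(X_0,P_0)]$ of the classical Hamiltonians $H_f+\lambda_j$ in their Gibbs measures.

**Theorem 2.** There is $C=C(T,t_*,V,a,b)$ such that, for every harmonic bath and $|t|\le t_*$,
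$$|\mathcal C(t)-\mathcal C^{\rm cl}(t)|\le C\,\frac{1+|K(0)|}{M}.$$

**Theorem 3.** Suppose $|\gamma|+\sup_{[0,t_*]}|\dot\Theta|\le C_1$, and put $r(s)=\Theta(s)-\nu-\gamma s$. There is $C=C(T,t_*,V,a,b,C_1)$ such that, for $0\le t\le t_*$,
$$|\mathcal C^{\rm cl}(t)-\mathcal L_{\gamma,\nu}(t)|\le C\Big(|r(t)|+\int_0^t|r(s)|\,ds+|\nu|^2\Big).$$

**Scope.** As in [1], the time horizon is fixed and the coupling is linear. We assume more smoothness than [1], together with a uniform gap, power-law confinement and real $V$.

Our bath is also the same on all electronic levels, while [1] writes level-dependent baths. Under the non-crossing hypothesis of [1], two levels with the same $c$ must have the same coupling, since otherwise their difference is a nonconstant affine function of $y$. Levels with larger $c$ have vanishing weight as $n\to\infty$.

**Conventions.** In Sections 2–4, constants never depend on $h$ or on the bath. Put
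$$k=(1+|K(0)|)^{1/2},\qquad \eta=hk .$$
Theorem 2 asserts an error $O(\eta^2)$. All correlations are bounded, so we may assume $h\le\eta\le1$.

We write $\|\cdot\|_r$ for Schatten norms and $Y\circ Y'=\frac12(YY'+Y'Y)$, summed over components for vectors. For each fixed $h$ and bath, the confining Hamiltonians below have Schwartz eigenfunctions and heat kernels. This justifies the manipulations with unbounded operators.

## 2. Equilibrium estimates

Call a smooth symmetric matrix potential $W(X)$ *admissible* if $W\ge|X|^{c_0}-C$ and if $W$ and each of its derivatives are $O(1+|X|^2)$. Put
$$H_W=H_f+W,\qquad Z_W=\operatorname{Tr}e^{-\beta H_W},\qquad u_W=Z_W^{-1/2}e^{-\beta H_W/2}.$$
Define the following matrices, extended by continuity to $\ker\omega$:
$$\Gamma=\frac{h\omega}2\coth\frac{\beta h\omega}2,\qquad \varphi_s=\frac{\sinh(h\omega(\beta/2-s))}{2\sinh(h\omega\beta/2)} .$$
They satisfy $0\le\Gamma-T\le\beta h^2\omega^2/12$ and $|\varphi_s|\le\frac12$ for $0\le s\le\beta$.

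Mehler's formula for $H_f$ and the Feynman–Kac formula for $W$ (see [8]) give
$$\operatorname{Tr}\big(e^{i(\xi\cdot q+\xi'\cdot p)}e^{-\beta H_W}\big)=Z_f\,e^{-\xi'\cdot\Gamma\xi'/2}\int_{\mathbb R^N}\mathbb E\Big[e^{i\xi\cdot q_0}\operatorname{tr}\overrightarrow{\exp}\Big(-\int_0^\beta W\big((q_s+h\varphi_s\xi')_X\big)ds\Big)\Big]dx.\tag{2}$$
The exponential is time-ordered, and $Z_f>0$ does not depend on $W$. The $\beta$-periodic oscillator loop $q_s$ is written as its time average plus a fluctuation:
$$q_s=(x,\Lambda x+\bar y)+\tilde q_s .$$
Here $\bar y\sim N(0,T\Omega^{-2})$, and $\tilde q$ is an independent centred stationary Gaussian loop with one-time covariance $\omega^{-2}(\Gamma-T)\le\beta h^2/12$. The shift $h\varphi_s\xi'$ opens the loop into the bridge from $q_0+h\xi'/2$ to $q_0-h\xi'/2$.

Take $\xi=\xi'=0$ and $W$ scalar. Jensen's inequality in $s$ gives $Z_W\le Z_f\int e^{-\beta W}$. If $D^2W$ is bounded, Jensen's inequality in $\mathbb E$ gives $Z_W\ge e^{-Ch^2}Z_f\int e^{-\beta W}$. In that case
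$$Z_W=(1+O(h^2))\,Z_f\int e^{-\beta W}dX.\tag{3}$$
By monotonicity, $C^{-1}\le Z_W/Z_f\le C$ for every admissible $W$.

Split the momentum into low and high frequencies:
$$P^\flat=(1_{h\omega\le1}\,p)_X,\qquad P^\sharp=P-P^\flat,\qquad \dot P^\flat:=\tfrac ih[H_f,P^\flat]=-(1_{h\omega\le1}\,\omega^2q)_X .$$
Let $\mathcal Y$ be the list of the $4N$ components of
$$X,\qquad \dot P^\flat/k,\qquad P^\flat,\qquad P^\sharp/\eta .$$
Let $\mathcal T$ be the class of sums of boundedly many terms $f(X)Y_1\cdots Y_r$. Here $Y_i\in\mathcal Y$, $r$ is bounded, and $f$ is a smooth matrix function whose derivatives obey uniform polynomial bounds.

**Lemma 4.** The commutators of elements of $\mathcal Y$ are bounded scalars, and $\mathcal T$ is closed under products and adjoints. For admissible $W$ and $Y\in\mathcal T$, we have $\|Yu_W\|_2\le C$.

*Proof.* We have $\Gamma\le C$ where $h\omega\le1$, and $\Gamma\le Ch^2\omega^2$ where $h\omega>1$. Also $|(\omega^2)_{XX}|\le k^2$. Hence each component $\xi'\cdot p$ of $P^\flat$ or $P^\sharp/\eta$ has $|\xi'|\le1$ and $\xi'\cdot\Gamma\xi'\le C$.

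Evaluated at $q_0$, the vector $\dot P^\flat/k$ does not depend on $x$. It is a centred Gaussian with covariance $k^{-2}(1_{h\omega\le1}\omega^2\Gamma)_{XX}\le C$.

Differentiate (2) at the origin in the directions given by $\mathcal Y$. The result is bounded by time integrals of terms
$$CZ_f\int\mathbb E\Big[\Big(1+|x|+|\dot P^\flat|/k+\sum_i|(\tilde q_{s_i})_X|\Big)^{r}\exp\Big(-\int_0^\beta|x+(\tilde q_s)_X|^{c_0}ds\Big)\Big]dx .$$
By Jensen's inequality in $s$ and a translation in $x$, each term is at most $CZ_f$. Thus every symmetrised monomial in $\mathcal Y$ has bounded Gibbs expectation.

The commutators $[Y,Y']$ are scalars, bounded by $2\|Yu_W\|_2\|Y'u_W\|_2$. So every monomial has bounded expectation. Closure of $\mathcal T$ follows from $[\xi'\cdot p,f]=-ih\,\xi'_X\cdot\nabla f$. Finally, dominate each coefficient $f$ by a power of $1+|X|^2$. ∎

We have $\frac ih[H_f,f]=P\circ\nabla f$ and $P=P^\flat+\eta(P^\sharp/\eta)$. It follows that
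$$[H_f,\,P^\flat\circ f]\in\eta\,\mathcal T\tag{4}$$
for every vector $f$ of such coefficients.

We will also use
$$\|e^{-sH_{W'}}Ye^{-(\beta-s)H_W}\|_1\le CZ_f\big(\|Yu_W\|_2+\|Y^*u_{W'}\|_2\big),\qquad 0\le s\le\beta.\tag{5}$$
For $s\le\beta/2$, this is Hölder's inequality for the product $e^{-sH_{W'}}\cdot Ye^{-\beta H_W/2}\cdot e^{-(\beta/2-s)H_W}$. For $s\ge\beta/2$, take adjoints. The same proof applies if $H_{W'}$ and $u_{W'}$ are conjugated by a unitary.

Now let $\lambda$ be one of the $\lambda_j$. Choose $\ell$ so large that $U=\lambda-\ell|X|^2\le C-|X|^2$, and put
$$H_\theta=H_f+\ell|X|^2+\theta U\quad(0\le\theta\le1),\qquad w=e^{\beta U/2}.$$
Then $H_0$ is quadratic, $H_1=H_f+\lambda$, and $w$ is a Schwartz function of $X$. The next lemma is a bath-independent form of the familiar comparison between Kac's transfer operator and the Schrödinger semigroup.

**Lemma 5.** $\|we^{-\beta H_1}w-e^{-\beta H_0}\|_1\le C\eta^2Z_f$.

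*Proof.* Write $\langle Y\rangle_s=e^{-sH_\theta}Ye^{-(\beta-s)H_\theta}$, so that $\partial_s\langle Y\rangle_s=-\langle[H_\theta,Y]\rangle_s$. Duhamel's formula gives $\partial_\theta(w^\theta e^{-\beta H_\theta}w^\theta)=w^\theta I_\theta w^\theta$, where
$$I_\theta=\tfrac\beta2\big(\langle U\rangle_0+\langle U\rangle_\beta\big)-\int_0^\beta\langle U\rangle_s\,ds=\int_0^\beta(\tfrac\beta2-s)\langle[H_\theta,U]\rangle_s\,ds .$$
Split $[H_\theta,U]=Y^\flat+Y^\sharp$, with $Y^\flat=-ihP^\flat\circ\nabla U$ and $Y^\sharp=-ihP^\sharp\circ\nabla U$. Integrate the low-frequency part by parts once more:
$$I_\theta=\int_0^\beta(\tfrac\beta2-s)\langle Y^\sharp\rangle_s\,ds+\tfrac12\int_0^\beta s(\beta-s)\langle[H_\theta,Y^\flat]\rangle_s\,ds .$$
Both $Y^\sharp$ and, by (4), $[H_\theta,Y^\flat]$ lie in $h\eta\mathcal T$. The potentials of $H_\theta$ are admissible uniformly in $\theta$. So Lemma 4 and (5) give $\|I_\theta\|_1\le Ch\eta Z_f$. Since $w^\theta$ is bounded, integration in $\theta$ finishes the proof. ∎

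**Lemma 6.** If $a$ is in the Fourier class of (O), then $\|[a^w,u_\lambda]\|_2\le C\eta$.

*Proof.* Work in an eigenbasis of $H_1$, with Gibbs weights $\rho_i$. For self-adjoint $Y$, the inequality $(\sqrt x-\sqrt{x'})^2\le\frac14(x-x')\log(x/x')$ gives
$$\|[Y,u_\lambda]\|_2^2=\sum_{i,j}|Y_{ij}|^2(\sqrt{\rho_i}-\sqrt{\rho_j})^2\le\tfrac\beta4\operatorname{Tr}\big(u_\lambda^2[Y,[H_1,Y]]\big).$$
The double commutator equals $h^2$ for $Y=X_i$, and $h^2(\partial_i^2\lambda+K_{ii}(0))$ for $Y=P_i$. Thus, for $Y=\xi\cdot(X,P)$,
$$\|[e^{iY},u_\lambda]\|_2\le\|[Y,u_\lambda]\|_2\le C\eta|\xi| .$$
Integrate against the Fourier measure of $a$. ∎

## 3. A dimension-free symbol calculus

Write $H_0=\frac12|p|^2+\frac12|\omega_0q|^2$ with $\omega_0>0$. Then $(\omega_0^2)_{XX}=K(0)+2\ell$, and the Schur complement formula gives $(\omega_0^{-2})_{XX}=(2\ell)^{-1}$.

For a point $z$ of the full phase space, let $X^0_s(z),P^0_s(z)$ be the system coordinates along the linear flow of $H_0$. For $|t|\le t_*$ define the seminorm
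$$|z|_t=|X_0^0(z)|+|P^0_0(z)|+|P^0_t(z)|+\int_{-t_*}^{t_*}|P_s^0(z)|\,ds .$$
It dominates $\sup_{|s|\le t_*}|X_s^0(z)|$. If the law of a random vector $z$ is invariant under this flow, then
$$\mathbb E|z|_t^2\le C\,\mathbb E\big(|X(z)|^2+|P(z)|^2\big).\tag{6}$$

Call $f$ *$t$-regular* if $|D^jf[z_1,\dots,z_j]|\le C_j\prod_i|z_i|_t$ everywhere, for all $j\ge0$. These functions form an algebra containing the $C_b^\infty$ functions of $(X,P)$.

Let $a_t=a(X_t,P_t)$ be a $C_b^\infty$ observable transported by the classical flow of $H_1$. Then $a_t$ is $t$-regular. Indeed,
$$X_s=X_s^0-\int_0^s\Big(\frac{\sin((s-r)\omega_0)}{\omega_0}\Big)_{XX}\nabla U(X_r)\,dr,\qquad P_t=P_t^0-\int_0^t\big(\cos((t-r)\omega_0)\big)_{XX}\nabla U(X_r)\,dr .$$
The two kernels are bounded by $t_*$ and $1$, and $D^2U\in C_b^\infty$. Differentiate in $z$, and use Gronwall's inequality and induction on the order.

### Toeplitz operators

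Use the complex coordinates $\zeta=(2h\omega_0)^{-1/2}(\omega_0q-ip)$ and the Bargmann representation [9]. Let $\Pi$ be the orthogonal projection of $L^2(e^{-|\zeta|^2})$ onto the holomorphic functions, and let $\mathsf T(f)=\Pi f\Pi$. We use three standard facts.

- $\|\mathsf T(f)\|\le\sup|f|$.
- The Weyl symbol of $\mathsf T(f)$ is $e^Lf$, where $L=\frac12\partial\cdot\bar\partial$.
- Conjugation by $e^{isH_0/h}$ transports $f$ exactly by the flow of $H_0$. This flow is a unitary rotation of $\zeta$, so it commutes with $L$.

Let $g$ be the Gaussian vector whose density is the Wigner function of the ground state of $H_0$. Its covariance is $\frac h2\operatorname{diag}(\omega_0^{-1},\omega_0)$. In complex coordinates, $\mathbb Eg_i\bar g_j=\frac12\delta_{ij}$, and $ig$ has the same law as $g$. Cauchy–Schwarz gives $|(\omega_0^{\pm1})_{XX}|\le|(\omega_0^{\pm2})_{XX}|^{1/2}$. Together with (6), this yields
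$$\mathbb E|X(g)|^2\le Ch,\qquad \mathbb E|g|_t^2\le C\eta.\tag{7}$$

Put $\mathsf e(x)=1+x+x^2/2$. Below, the subscripts $1,2$ on a differential operator indicate the factor on which it acts.

The following expansion is classical. Related remainder bounds were given by Charles and Polterovich [10] and, for the Weyl calculus in large dimension, by Amour and Nourrigat [11]. We need a version with an absolute constant.

**Lemma 7.** Let $f_1,f_2$ be smooth with polynomially bounded derivatives. Then
$$\big\|\mathsf T(f_1)\mathsf T(f_2)-\mathsf T\big(\mathsf e(-\partial_1\cdot\bar\partial_2)f_1f_2\big)\big\|\le\tfrac16\sup|\partial^3f_1|\,\sup|\bar\partial^3f_2| ,$$
where the tensors carry their Hilbert–Schmidt norms.

*Proof.* On $L^2(e^{-|\zeta|^2})$ we have $[\bar\partial_{\zeta_i},\bar\partial_{\zeta_j}^*]=\delta_{ij}$. So $\mathcal N=\bar\partial^*\cdot\bar\partial$ is a number operator, $\Pi=1_{\mathcal N=0}$, and
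$$\Big\langle\phi,\binom{\mathcal N}{j}\phi'\Big\rangle=\frac1{j!}\langle\bar\partial^j\phi,\bar\partial^j\phi'\rangle .$$
For integers $r\ge1$, we have $1-r+\binom r2=\binom{r-1}2\le\binom r3$. Hence
$$\Big|\Pi-\sum_{j=0}^2(-1)^j\binom{\mathcal N}j\Big|\le\binom{\mathcal N}3 .$$
Let $v,v'$ be Bargmann transforms of Schwartz functions. Then $\langle v,\mathsf T(f_1)\mathsf T(f_2)v'\rangle=\langle\bar f_1v,\Pi f_2v'\rangle$. Insert the expansion of $\Pi$ and use $\bar\partial v=\bar\partial v'=0$. The three terms give the stated symbol. Cauchy–Schwarz for the form $\binom{\mathcal N}3$ bounds the remainder. ∎

Define $Q(f)=\mathsf T(\mathsf e(-L)f)$. Its Weyl symbol is
$$e^L\mathsf e(-L)f=f+\tfrac12\int_0^1\theta^2e^{\theta L}L^3f\,d\theta .\tag{8}$$

**Proposition 8.** Let $f,f_1,f_2$ be $t$-regular, and let $a$ be in the Fourier class of (O). Let $\rho_0$ and $\mu_0$ be the quantum and classical Gibbs states of $H_0$. Then:

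(a) $\|Q(f)\|\le C$ and $\|Q(a)-a^w\|\le C\eta^2$.

(b) $\|Q(f_1)\circ Q(f_2)-Q(f_1f_2)\|\le C\eta^2$ and $\|[Q(f_1),Q(f_2)]\|\le C\eta$.

(c) $\|e^{itH_1/h}Q(a)e^{-itH_1/h}-Q(a_t)\|\le C\eta^2$.

(d) $|\operatorname{Tr}(\rho_0Q(f))-\int f\,d\mu_0|\le C\eta^2$.

*Proof.* Define $\Sigma$ and $\Delta$ by $\partial_1\cdot\bar\partial_2=\Sigma-\Delta$ and $\bar\partial_1\cdot\partial_2=\Sigma+\Delta$. On a product, $L$ acts as $L_1+L_2+\Sigma$. Also $2\Delta f_1f_2=ih\{f_1,f_2\}$, with the convention $\{q_i,p_i\}=1$.

*A counting rule.* Let $D_g$ be the real directional derivative along $g$. Then
$$L=\tfrac12\mathbb ED_g^2,\qquad \partial_1\cdot\bar\partial_2=2\,\mathbb E(g\cdot\partial_1)(\bar g\cdot\bar\partial_2),\qquad g\cdot\partial=\tfrac12(D_g-iD_{ig}).$$
Moreover $|\partial^3f|^2=8\,\mathbb E|\partial^3f[g,g',g'']|^2$ for independent copies of $g$.

In a monomial in $L_1,L_2,\Sigma,\Delta$, use an independent copy of $g$ for each factor. By (7) and Cauchy–Schwarz, each derivative of a regular function contributes a factor $\eta^{1/2}$. Each derivative of $U$ contributes $h^{1/2}$, provided $U$ is differentiated at least twice. The same rule bounds the tensor norms in Lemma 7.

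(a) The first bound follows from the counting rule. On $e^{i\xi\cdot(X,P)}$, the operator $L$ is multiplication by a number in $[-C\eta|\xi|^2,0]$. The Weyl quantisation of this plane wave is unitary, so (8) gives the second bound.

(b) Up to the remainder of Lemma 7, which is $O(\eta^3)$, the products $Q(f_1)Q(f_2)$ and $Q(f_2)Q(f_1)$ have the Toeplitz symbols
$$\mathsf e(\pm\Delta-\Sigma)\,\mathsf e(-L_1)\,\mathsf e(-L_2)\,f_1f_2 .$$
The symbol of $Q(f_1f_2)$ is $\mathsf e(-L_1-L_2-\Sigma)f_1f_2$. The average of the first two polynomials agrees with the third in degrees $0$ and $1$. The difference of the first two has no constant term. The counting rule gives both bounds.

(c) Apply the same expansion with $f_1=U$ and $f_2=f$. Up to a remainder $O(h^{3/2}\eta^{3/2})$, the operator $[Q(U),Q(f)]-ihQ(\{U,f\})$ has Toeplitz symbol $2\Delta\mathcal R\,(Uf)$, where
$$\mathcal R=(1-\Sigma)\,\mathsf e(-L_1)\,\mathsf e(-L_2)-\mathsf e(-L_1-L_2-\Sigma).$$
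The polynomial $\mathcal R$ has no terms of degree below two, and it vanishes when $L_1=\Sigma=0$. So every monomial of $\Delta\mathcal R$ contains at least six derivatives, of which at least two fall on $U$. Since $h\le\eta\le1$, it contributes $O(h\eta^2)$.

By (8), $Q(U)-U$ is multiplication by a function of size $O(h^3)$. The commutator with $H_0$ is exact. Hence
$$\big\|\tfrac ih[H_1,Q(f)]-Q(\{f,H_1\})\big\|\le C\eta^2 .$$
With $f=a_{t-s}$, this bounds the $s$-derivative of $e^{isH_1/h}Q(a_{t-s})e^{-isH_1/h}$. Integrate from $0$ to $t$.

(d) Let $\Gamma_0$ be $\Gamma$ with $\omega_0$ in place of $\omega$. The Wigner function of $\rho_0$ is the law of $z+z'$, where $z\sim\mu_0$ and $z'$ is an independent centred Gaussian with covariance
$$\operatorname{diag}\big(\omega_0^{-2}(\Gamma_0-T),\ \Gamma_0-T\big).$$
The law of $z'$ is invariant under the flow of $H_0$. Since $\Gamma_0-T\le\beta h^2\omega_0^2/12$, (6) gives $\mathbb E|z'|_t^2\le C\eta^2$. Taylor's formula gives $\mathbb Ef(z+z')=\mathbb Ef(z)+O(\eta^2)$. By (8), the Weyl symbol of $Q(f)$ is uniformly within $C\eta^3$ of $f$. ∎

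## 4. Proof of Theorem 2

### 4.1 One level

Let $d=1$ and $A(t)=e^{itH_1/h}a^we^{-itH_1/h}$. Both correlations are invariant under $(a,b,t)\mapsto(b,a,-t)$. So we may assume that $b$ vanishes for large $|X|$. Then $f=a_tb\,w^{-2}$ is $t$-regular.

Use Proposition 8(a)–(c) and the identity $wYw=2w\circ(w\circ Y)-w^2\circ Y$. In operator norm,
$$A(t)\circ b^w=wQ(f)w+O(\eta^2),\qquad [A(t),b^w]=O(\eta).\tag{9}$$
Lemma 5, Proposition 8(d) and (3) now give
$$\mathcal C(t)=\frac{\operatorname{Tr}(e^{-\beta H_0}Q(f))}{\operatorname{Tr}e^{-\beta H_1}}+O(\eta^2)=\frac{\int e^{-\beta\ell|X|^2}dX}{\int e^{-\beta\lambda}dX}\int a_tb\,e^{-\beta U}d\mu_0+O(\eta^2).$$
The main term equals $\mathcal C^{\rm cl}(t)$.

### 4.2 Several levels

**Step 1: diagonalisation.** We perform the first step of superadiabatic perturbation theory (see [4]), using only the low-frequency momentum.

Put $H_{\rm d}=H_f+\operatorname{diag}(\lambda_j)$ and $\mathcal A=-i\Psi^T\nabla\Psi$. The components of $\mathcal A$ are Hermitian, and their diagonals vanish because $\Psi$ is real. With $E=P^\flat\circ\mathcal A$,
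$$\Psi^TH\Psi=H_{\rm d}+hP\circ\mathcal A+\tfrac{h^2}2\mathcal A\cdot\mathcal A=H_{\rm d}+hE+h\eta Y,\qquad Y\in\mathcal T .$$

Let $\mathsf s_{jl}=i\mathcal A_{jl}/(\lambda_j-\lambda_l)$ for $j\ne l$, and $\mathsf s_{jj}=0$. Then $\mathsf s\in C_b^\infty$ is Hermitian and $i[\operatorname{diag}(\lambda_j),\mathsf s]=-\mathcal A$. Put
$$S=P^\flat\circ\mathsf s,\qquad G_\theta=e^{-i\theta hS},\qquad G=G_1.$$
The unitary group $G_\theta$ solves a symmetric hyperbolic system with $C_b^\infty$ coefficients, so it preserves the Schwartz space.

By (4) and the choice of $\mathsf s$, we have $E+i[H_{\rm d},S]\in\eta\mathcal T$. Therefore
$$\partial_\theta\big(G_\theta(H_{\rm d}+\theta hE)G_\theta^*\big)=hG_\theta\big(E+i[H_{\rm d}+\theta hE,S]\big)G_\theta^*=h\eta\,G_\theta Y_\theta G_\theta^*$$
with $Y_\theta\in\mathcal T$. Integration gives
$$H':=G\Psi^TH\Psi G^*=H_{\rm d}+R,\qquad R=h\eta\Big(GYG^*+\int_0^1G_\theta Y_\theta G_\theta^*\,d\theta\Big).$$

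Let $u$ and $u'=G\Psi^Tu_V\Psi G^*$ be the square roots of the Gibbs states of $H_{\rm d}$ and $H'$. Consider the norms
$$\|v\|_{(r)}=\sum_{j\le r}\ \sum_{Y_1,\dots,Y_j\in\mathcal Y}\|Y_1\cdots Y_jv\|_2 .$$
The commutator of $S$ or $\Psi^T$ with a monomial of degree at most $r$ is a sum of such monomials with $C_b^\infty$ coefficients. Hence $\Psi^T$ is uniformly bounded in these norms. By Gronwall's inequality, so is $G_\theta$ for $|\theta|\le1$. Lemma 4 now yields
$$\|Ru\|_2+\|Ru'\|_2\le Ch\eta.\tag{10}$$
Duhamel's formula and (5) give $\|e^{-\beta H'}-e^{-\beta H_{\rm d}}\|_1\le Ch\eta Z_f$. Thus $\|u'^2-u^2\|_1\le C\eta^2$.

Set
$$\tau(\cdot)=\operatorname{Tr}(u^2\,\cdot),\qquad A_t=e^{itH_{\rm d}/h}Ae^{-itH_{\rm d}/h},\qquad \tilde G=e^{itH'/h}Ge^{-itH_{\rm d}/h}.$$
We have shown that
$$\mathcal C(t)=\operatorname{Re}\tau(\tilde GA_t\tilde G^*\,GBG^*)+O(\eta^2).\tag{11}$$
Since $u$ commutes with $H_{\rm d}$, Duhamel's formula and (10) give
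$$\|(G-1)u\|_2\le h\|Su\|_2\le C\eta,\qquad \|(\tilde G-1)u\|_2\le\|(G-1)u\|_2+\frac{|t|}h\|Ru\|_2\le C\eta.\tag{12}$$

**Step 2: cancellation of the first-order terms.** Call an operator $Y$ with $\|Y\|\le C$ *almost central* if $\|[Y,u]\|_2\le C\eta$. Call it *small* if $\|Yu\|_2+\|uY\|_2\le C\eta$.

The almost central operators form an algebra. The small ones form a two-sided ideal in it, because $DYu=DuY+D[Y,u]$, and similarly on the other side. If $D,D'$ are small and $Y$ is almost central, then Cauchy–Schwarz gives
$$\tau(DD')=O(\eta^2),\qquad \tau([Y,D])=\operatorname{Tr}\big([u,Y](Du+uD)\big)=O(\eta^2).\tag{13}$$

By Lemma 6, $A_t$ and $B$ are almost central. By (9), $[A_t,B]$ is small. By (12) and unitarity, $D_1=\tilde G-1$ and $D_2=G-1$ are small.

We have $\tilde GA_t\tilde G^*=A_t+[D_1,A_t]+[D_1,A_t]D_1^*$, and likewise for $GBG^*$. By (13), products of two small factors contribute $O(\eta^2)$. So the trace in (11) equals
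$$\tau(A_tB)+\tau([D_1,A_t]B)+\tau(A_t[D_2,B])+O(\eta^2).$$
The two middle terms are also $O(\eta^2)$ by (13), since
$$[D_1,A_t]B=D_1[A_t,B]+[D_1B,A_t],\qquad A_t[D_2,B]=[A_tD_2,B]-[A_t,B]D_2 .$$

Finally, $\operatorname{Re}\tau(A_tB)$ is the average of the one-level quantum correlations with weights $Z_{\lambda_j}/\sum_lZ_{\lambda_l}$. By (3), these weights are $\pi_j+O(h^2)$. Section 4.1 completes the proof. ∎

## 5. Proof of Theorem 3

It suffices to treat one level $\lambda$. By continuity we may take $t>0$.

**Step 1: a common representation.** Both dynamics have the form
$$P_s=v(s)-\int_0^s\phi(s-s')\nabla\lambda(X_{s'})\,ds',\qquad X_s=X_0+\int_0^sP_{s'}\,ds'.\tag{14}$$
Here $X_0$ has density $\propto e^{-\beta\lambda}$, and $v$ is an independent centred Gaussian process with covariance $T\phi(s-s')$.

For the Langevin equation (1), $v=v_0$ is the stationary Ornstein–Uhlenbeck velocity, and
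$$\phi_0(s)=e^{-|s|(1+\nu)^{-1}\gamma}(1+\nu)^{-1}.$$
For the Hamiltonian system, variation of constants gives
$$\phi_1(s)=(\cos s\omega)_{XX},\qquad v_1(s)=\big(\cos(s\omega)p-\sin(s\omega)\,\omega q\big)_X .$$
Under the Gibbs measure, $X_0$, $p$ and $\omega q$ are independent. The last two are Gaussian with covariance $T$, on $\mathbb R^{N+n}$ and on the range of $\omega$ respectively. This gives the stated covariance of $v_1$.

**Step 2: comparison of the kernels.** Solve $\ddot q=-\omega^2q$ with $q(0)=0$ and $\dot q(0)=(e,0)$. Then $\dot X=\phi_1e$ and
$$y(s)-\Lambda X(s)=-\int_0^s\cos((s-s')\Omega)\Lambda\dot X(s')\,ds' .$$
With $*$ denoting convolution on $[0,\infty)$, it follows that
$$\dot\phi_1=-K*\phi_1=-\dot\Theta-\dot\Theta*\dot\phi_1 .$$
Gronwall's inequality gives $|\dot\phi_1|\le C$.

Integrating the first equality gives $\phi_1+\dot\Theta*\phi_1=1$. Insert $\dot\Theta=\gamma+\dot r$ and integrate by parts, using $r(0)=-\nu$:
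$$(1+\nu)\phi_1(s)+\gamma\int_0^s\phi_1=1-r(s)-(r*\dot\phi_1)(s).$$
The function $\phi_0$ satisfies the same equation with right side $1$. By Gronwall's inequality, $\psi=\phi_1-\phi_0$ therefore satisfies
$$|\psi(t)|+\int_0^t|\psi|\le C\mathcal E,\qquad\text{where}\quad \mathcal E=|r(t)|+\int_0^t|r|.\tag{15}$$
Also $\psi(0)=1-(1+\nu)^{-1}=\nu+O(|\nu|^2)$.

**Step 3: Gaussian interpolation.** Take $v_0$ and $v_1$ independent, and put
$$\phi_\theta=\phi_0+\theta\psi,\qquad v_\theta=\sqrt{1-\theta}\,v_0+\sqrt\theta\,v_1.$$
Let $\mathcal F(\phi,v)=a(X_t,P_t)b(X_0,v(0))$, where $(X,P)$ solves (14). Put $I_\theta(a,b)=\mathbb E\mathcal F(\phi_\theta,v_\theta)$.

By Gronwall's inequality, $\mathbb E\sup_{s\le t}|X_s|\le C$, and hence
$$\mathbb E|D_\phi\mathcal F[\psi]|\le C\int_0^t|\psi|.$$

Next vary $v$. Since $D^2\lambda$ is bounded, the linearised Volterra equation shows that $\delta X_s$ and $\delta P_s-\delta v(s)$ are integrals of $\delta v$ against bounded kernels. The second variations solve the same linear equation, with a source built from $D^3\lambda[\delta X,\delta'X]$. They are therefore double integrals of $\delta v\otimes\delta'v$ against bounded kernels.

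Thus $D_v^2\mathcal F$ is a matrix measure $\mathfrak m$ on $[0,t]^2$ with bounded density relative to $(\delta_0+\delta_t+ds)^{\otimes2}$. Its atoms at $(t,t)$ and $(0,0)$ are $(D_P^2a)\,b$ and $a\,D_P^2b$.

Gaussian integration by parts (Slepian's interpolation formula) gives
$$\partial_\theta I_\theta(a,b)=\mathbb ED_\phi\mathcal F[\psi]+\tfrac T2\,\mathbb E\iint\psi(s-s'):\mathfrak m(ds,ds').$$
Separate the two diagonal atoms, and use (15) for the rest:
$$\partial_\theta I_\theta(a,b)=\tfrac T2\,\psi(0):\big(I_\theta(D_P^2a,b)+I_\theta(a,D_P^2b)\big)+O(\mathcal E).\tag{16}$$

This holds for all $a,b\in C_b^\infty$. Apply it to the entries of $D_P^2a$ and $D_P^2b$. It shows that the bracket in (16) differs from its value at $\theta=0$ by $O(|\nu|+\mathcal E)$. Integration of (16) then yields
$$I_1(a,b)=I_0(a^\nu,b^\nu)+O(\mathcal E+|\nu|^2).\qquad∎$$

## 6. Proof of Theorem 1

For the lattice bath, $K(t)=(\alpha/\varepsilon)K_n(t/\varepsilon)$, where
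$$K_n(\tau)=\frac1n\sum_\theta\frac{\cos\big(\tau\sqrt{\varpi^2+\sigma_n^2}\big)}{\varpi^2+\sigma_n^2}\,\Xi_n(\theta).$$
The sum runs over the dual lattice, and $\Xi_n$ is $\Xi$ with $F^{(n)}$ in place of $F$.

The moment condition gives $\Xi\in C^2$ and $\Xi_n\to\Xi$ uniformly. The mode $\theta=0$ contributes $O(1/(n\sigma_n^2))$. The modes with $0<|\theta|\le s$ contribute $O(s)$, uniformly in $n$. The remaining modes form a Riemann sum. Hence $K_n\to K_\infty$ locally uniformly.

**Lemma 9.** The function $\Theta_\infty(\tau)=\int_0^\tau(\tau-s)K_\infty(s)\,ds$ has bounded derivative, and
$$\Theta_\infty(\tau)=\kappa\tau+\mu+\varrho(\tau),\qquad |\varrho(\tau)|\le\frac C{1+\tau},\qquad \int_0^\infty|\varrho|<\infty .$$

*Proof.* Change variables to $\xi_i=2c\sin(\theta_i/2)$, so that $|\xi|=\varpi$. For $0\le x\le c$, polar coordinates give
$$J(x)=\sum_{j,j'}F_jF_{j'}^TJ_{j-j'}(x),\qquad J_l(x)=\frac1{(2\pi)^3}\int_{S^2}\Big[\cos(l\cdot\theta(\xi))\det\frac{\partial\theta}{\partial\xi}\Big]_{\xi=xe}\,de .$$
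Each $J_l$ is smooth and even on $[-c,c]$. Its derivatives satisfy $|J_l^{(i)}|\le C_i\langle l\rangle^i$, where $\langle l\rangle=1+|l|$.

Since $\sum|F_j||F_{j'}|\langle j-j'\rangle^2<\infty$, we get $J(x)-J(0)=O(x^2)$. So $\mu$ is well defined. Also $J(0)=\Xi(0)/(2\pi^2c^3)$, which means $\frac\pi2J(0)=\kappa$.

The derivative $\dot\Theta_\infty(\tau)=\int_0^\infty x^{-1}\sin(\tau x)J(x)\,dx$ is bounded, because $(J-J(0)1_{[0,c]})/x$ is integrable and the sine integral is bounded.

Using $\int_0^\infty x^{-2}(1-\cos\tau x)\,dx=\pi\tau/2$, we obtain the stated decomposition with
$$\varrho(\tau)=-\int_0^\infty\cos(\tau x)\frac{J(x)-J(0)}{x^2}\,dx .$$
Let $\vartheta$ be a smooth even cutoff, supported in $(-c,c)$ and equal to $1$ near $0$. Split the numerator as
$$\vartheta\,(J-J(0))+(1-\vartheta)J-(1-\vartheta)J(0).$$

*First term.* Put $g_l=\vartheta\,(J_l-J_l(0))/x^2$. Use Taylor's formula for $|x|\le1/\langle l\rangle$, and the bounds on $J_l$ and $J_l'$ elsewhere. This gives
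$$|g_l(x)|+\langle l\rangle^{-1}|g_l'(x)|\le C\langle l\rangle^2(1+\langle l\rangle|x|)^{-2}.$$
Hence $\|g_l\|_{L^1}+\|g_l'\|_{L^1}\le C\langle l\rangle^2$, and so $|\hat g_l(\tau)|\le C\langle l\rangle^2/(1+|\tau|)$. Carlson's inequality gives
$$\|\hat g_l\|_{L^1}\le C\|g_l\|_{L^2}^{1/2}\|g_l'\|_{L^2}^{1/2}\le C\langle l\rangle^2 .$$
With $l=j-j'$, both bounds are summable against $|F_j||F_{j'}|$.

*Second term.* Its cosine transform is
$$(2\pi)^{-3}\int\cos(\tau\varpi)\,(1-\vartheta(\varpi))\,\Xi\,\varpi^{-4}\,d\theta .$$
The amplitude is $C^2$ on the torus and vanishes near $0$. On its support, $\varpi$ is smooth. Its critical points $\theta\in\{0,\pi\}^3\setminus\{0\}$ are nondegenerate.

Away from the critical points, two integrations by parts give $O(\tau^{-2})$. Near each one, the Morse lemma reduces the phase to a constant plus a nondegenerate quadratic form $\mathsf q$. Then
$$\Big|\int_{\mathbb R^3} e^{i\tau\mathsf q}f\Big|\le C\tau^{-3/2}\|\hat f\|_{L^1}\le C\tau^{-3/2}\|f\|_{H^2}.$$
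So this term contributes $O((1+\tau)^{-3/2})$.

*Third term.* Two integrations by parts give $O((1+\tau)^{-2})$. ∎

**Proof of (i) and (ii).** Fix $\alpha,\varepsilon$ and let $n\to\infty$. Then $K(0)\to(\alpha/\varepsilon)K_\infty(0)$. Uniformly on $[0,t_*]$,
$$\dot\Theta(t)\to\alpha\dot\Theta_\infty(t/\varepsilon),\qquad \Theta(t)\to\alpha\kappa t+\alpha\varepsilon\mu+\alpha\varepsilon\varrho(t/\varepsilon).$$
Theorem 2 gives the term $C(1+\alpha/\varepsilon)/M$. For large $n$, Theorem 3 applies with $\gamma=\alpha\kappa$ and with $C_1$ independent of $\alpha$ and $\varepsilon$.

With $\nu=0$, the limit of $r$ is uniformly $O(\alpha\varepsilon)$. This proves (i).

With $\nu=\alpha\varepsilon\mu$, the limit of $r(t)$ is $\alpha\varepsilon\varrho(t/\varepsilon)$. By Lemma 9, it is at most $C\alpha\varepsilon^2/(t+\varepsilon)$ in norm, and its $L^1$ norm is at most $C\alpha\varepsilon^2$. Since $|\nu|^2\le C\alpha\varepsilon^2$, this proves (ii).

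**Proof of (iii).** Take $N=d=1$ and $V=X^2/2$, so that $H=H_0$ with $\ell=\frac12$. Take $F_0=1$, $F_{e_1}=-(1-s)$, and all other $F_j=0$.

At $s=0$ we have $J(0)=0$, $J\ge0$ and $J\not\equiv0$, so $\mu>0$. Since $\mu$ is a polynomial in $s$, a small fixed $s>0$ gives both $\mu>0$ and $\kappa>0$.

Let $f\in C_c^\infty(\mathbb R)$ be nonzero, nonnegative, even and nonincreasing in $|X|$.

*The quantum term.* Let $a=1$ and $b=f(X)\cos P$. In the Wigner distribution of $\rho$, the variables $X$ and $P$ are independent centred Gaussians, with $\operatorname{Var}X\ge T$ and $\operatorname{Var}P=(\Gamma_0)_{XX}$.

We have $|\omega_0|\le C/\varepsilon$. So $\varepsilon^2M\ge1$ implies $h|\omega_0|\le C$, and hence $\eta\le C$ and $\Gamma_0-T\ge c''h^2\omega_0^2$. It follows that $\operatorname{Var}P\ge T+c''\eta^2$.

For ordinary Langevin dynamics both variances equal $T$. Therefore
$$\mathcal C\le e^{-c''\eta^2/2}\,\mathcal L_{\gamma,0},$$
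and $\mathcal L_{\gamma,0}$ is a positive constant. Since $K_\infty(0)>0$, this gives the first lower bound.

*The classical term.* Let $a=b=f(X)$. The process (1) is Gaussian, so $\mathcal L_{\gamma,\nu}(1)=\Phi(x_{\gamma,\nu}(1))$. Here $x_{\gamma,\nu}$ is the normalised position autocorrelation, which solves
$$(1+\nu)\ddot x+\gamma\dot x+x=0,\qquad x(0)=1,\quad\dot x(0)=0 .$$
The function $\Phi(x)$ is $\mathbb Ef(\xi)f(\xi')$ for centred Gaussians $\xi,\xi'$ with variance $T$ and correlation $x$.

By the Hermite expansion, $\Phi$ is a nonconstant power series with nonnegative coefficients. Thus $\Phi'(\cos1)>0$. At $\gamma=\nu=0$, we have $x(1)=\cos1$ and $\partial_\nu x(1)=\frac12\sin1\ne0$. Hence, for small $m$,
$$|\mathcal L_{\sqrt m\kappa,\,m\mu}(1)-\mathcal L_{\sqrt m\kappa,\,0}(1)|\ge2c'm .$$
By (ii), the left side of (i) is at least $2c'm-C(m^{3/2}+M^{-1})$. For small $m$, this is at least $c'm-C/M$. ∎
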